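\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\mathchardef\mhyphen="2D
\newcommand{\Gr}{\operatorname{GrMod}\mhyphen}
\newcommand{\QGr}{\operatorname{QGrMod}\mhyphen}
\newcommand{\Mod}{\operatorname{Mod}\mhyphen}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
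\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[$\ZZ$-graded domains of GK dimension two]{Quotient stacks and $\mathbb{Z}$-graded domains of Gelfand--Kirillov dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated $\mathbb{Z}$-graded domain of Gelfand--Kirillov dimension 2 over an algebraically closed field, nonzero in every degree. Suppose that $A$ satisfies no polynomial identity, or that $A$ is generated in degrees $-1$, $0$ and $1$. We prove that $A$ is noetherian and that its category of graded modules modulo torsion is the category of quasicoherent sheaves on an explicit quotient stack. Ferraro, Gaddis and Won obtained such a stack when $A$ is simple. We show that the result fails if both of our assumptions are dropped. We also answer a question of Bell and Rogalski by determining, in characteristic zero, which of their simple rings of higher dimension come from stacks.
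\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$, of any characteristic unless we say otherwise. Algebras, stacks, categories and equivalences are all taken over $\kk$.

Let $A$ be a noetherian $\ZZ$-graded algebra and write $\Gr A$ for its category of graded right modules. A graded module is \emph{torsion} if it is a sum of finite-dimensional submodules. The quotient $\QGr A$ of $\Gr A$ by the torsion modules is the \emph{noncommutative projective scheme} of $A$ \cite{AZ,FGW}. Artin and Stafford proved that if $A$ is a connected $\NN$-graded domain of Gelfand--Kirillov (GK) dimension 2, finitely generated in degree $1$, then this is the category of sheaves on an ordinary projective curve \cite[Corollary 0.3]{AS}.

When $A$ has elements of both positive and negative degree, curves must give way to stacks. Smith discovered this for the first Weyl algebra \cite{smith}, and Won extended it to the infinite-dimensional primitive quotients of $U(\mathfrak{sl}_2)$ \cite{won}. The most general result we know of is the following.

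\begin{theorem*}[Ferraro, Gaddis and Won, {\cite[Section 5]{FGW}}]
Suppose that $\operatorname{char}\kk=0$. If $A$ is a finitely generated $\ZZ$-graded domain of GK dimension 2 which is nonzero in every degree and is \emph{simple}, then $\QGr A\equiv\Qcoh(\chi)$ for a quotient stack $\chi$.
\end{theorem*}

The proof uses Bell and Rogalski's classification of such simple rings \cite{BR} to reduce to generalized Weyl algebras (GWAs). It also covers certain non-simple GWAs, by a translation principle. It does not apply to the quantum Weyl algebra, or to a general graded subalgebra of the Weyl algebra. Our main result dispenses with simplicity.

\begin{theorem*}[Theorems \ref{thm.noeth}, \ref{thm.main} and \ref{thm.PI}]
Let $A$ be a finitely generated $\ZZ$-graded domain of GK dimension 2 which is nonzero in every degree. Suppose that either
\begin{enumerate}
\item $A$ satisfies no polynomial identity, or
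\item $A$ is generated by $A_{-1}$, $A_0$ and $A_1$.
\end{enumerate}
Then $A$ is noetherian. Moreover, there are a free abelian group $\Gamma$, a commutative $\Gamma$-graded domain $B$, and a quasi-compact invariant open subscheme $X\subseteq\Spec B$ such that
\[\QGr A\equiv\Qcoh\,[X/\Spec\kk\Gamma].\]
\end{theorem*}

A finitely generated simple algebra of GK dimension 2 is never a polynomial identity (PI) ring, so case (1) contains the theorem of \cite{FGW}. Case (2) is the direct $\ZZ$-graded counterpart of Artin and Stafford's hypothesis. In case (1) the stack is built from multiplicities attached to finitely many orbits on a rational curve and, if the curve has a fixed point, a submonoid of $\ZZ^2$.

One would like to have the theorem with neither (1) nor (2). That statement is false, even if many more stacks are allowed. Call a stack \emph{admissible} if it is a quasi-compact, quasi-separated algebraic stack, or the quotient of a quasi-affine scheme by an affine group scheme. No finite type hypothesis is imposed, so the stacks above and those of \cite{smith,won,FGW} are admissible.

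\begin{theorem*}[Theorem \ref{thm.counter}]
Suppose that $\operatorname{char}\kk=0$. There is a noetherian $\ZZ$-graded domain $A$ of GK dimension 2, nonzero in every degree and finitely generated in degrees $-2,\dots,2$, such that $\QGr A\not\equiv\Qcoh(\chi)$ for every admissible stack $\chi$.
\end{theorem*}

The same obstruction works in higher dimension. Bell and Rogalski construct rings $B(Z,H,J)$ from two ideals $H,J$ of a commutative ring. They show that, under mild hypotheses, these rings account for the graded module categories of all birationally commutative simple $\ZZ$-graded domains, and they ask whether those categories come from stacks \cite[Section 1]{BR}. For admissible stacks in characteristic zero, Theorem~\ref{thm.BR} shows that they do exactly when $H$ and $J$ are locally isomorphic. In particular, the theorem of \cite{FGW} fails in GK dimension 3. We do not determine which PI algebras of GK dimension 2 outside case (2) give stacks.

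Several ideas are borrowed. The separate treatment of fixed points and infinite orbits goes back to \cite{AS}, and $\ZZ$-algebras were used to study graded equivalences by Sierra \cite{sierra}. Morita contexts were applied to these quotient categories in \cite[Section 3]{FGW}. Our ring $B$ generalizes those of \cite{smith,won,FGW}, and is in the spirit of Chan and Ingalls's dictionary between orders and stacks \cite{CI}.

In Section~\ref{sec.structure} we show that a non-PI algebra $A$ is cut out by local conditions, up to a finite-dimensional error. In Section~\ref{sec.stack} we use the same conditions to define $B$ and a Morita context joining it to $A$. Section~\ref{sec.obstruction} contains the negative results.

\section{Preliminaries}

This section sets up the language in which we compare module categories, and then describes the graded quotient ring of $A$.

\subsection{Tiled categories}
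Let $K\supseteq\kk$ be a field. A \emph{tiled category} $\Lambda$ in $K$ consists of a set of objects and nonzero $\kk$-subspaces $\Lambda_{xy}\subseteq K$ with $1\in\Lambda_{xx}$ and $\Lambda_{xy}\Lambda_{yy'}\subseteq\Lambda_{xy'}$. A \emph{$\Lambda$-module} is a family of vector spaces $M_x$ with unital, associative, bilinear maps $M_x\times\Lambda_{xy}\to M_y$. The \emph{rows} $P_x=(\Lambda_{xy})_y$ satisfy $\Hom(P_x,M)=M_x$, so they form a set of finitely generated projective generators of $\Mod\Lambda$.

There are two basic examples. If $A\subseteq K[t^{\pm1};\sigma]$ is a graded subalgebra which is nonzero in every degree, put
\begin{equation}\label{eq.Lambda}
\Lambda_{ij}=t^iA_{j-i}t^{-j}\qquad(i,j\in\ZZ).
\end{equation}
Then $\Lambda_{i+1,j+1}=\sigma(\Lambda_{ij})$ and $\Mod\Lambda=\Gr A$, where $g\in\Lambda_{ij}$ acts as $t^{-i}gt^j$. If $\Gamma$ is an abelian group and $B=\bigoplus_\gamma B_\gamma\tau^\gamma$ is a subalgebra of the group algebra $K\Gamma$ with $0\ne B_\gamma\subseteq K$, then the spaces $B_{\gamma'-\gamma}$ form a tiled category on $\Gamma$. Its modules form the category $\Gr(B,\Gamma)$ of $\Gamma$-graded $B$-modules.

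\begin{lemma}\label{lem.restrict}
Let $\Lambda$ be a full subcategory of a tiled category $\Omega$ and let $\rho:\Mod\Omega\to\Mod\Lambda$ be restriction. For every localizing subcategory $\mathcal T$ of $\Mod\Lambda$, we have $(\Mod\Omega)/\rho^{-1}\mathcal T\equiv(\Mod\Lambda)/\mathcal T$.
\end{lemma}
\begin{proof}
An exact functor with a fully faithful right adjoint identifies its target with the quotient by its kernel \cite[III.2, Proposition 5]{gabriel}. The functor $\rho$ is of this kind, its right adjoint being right Kan extension. So is the quotient functor by $\mathcal T$, and hence so is the composite.
\end{proof}

\begin{lemma}\label{lem.stack}
Let $B$ be a commutative $\Gamma$-graded algebra and let $X\subseteq\Spec B$ be the complement of the common zeros of homogeneous elements $u_1,\dots,u_r$. Then $\Qcoh\,[X/\Spec\kk\Gamma]$ is the quotient of $\Gr(B,\Gamma)$ by the modules on which every $u_i$ acts locally nilpotently.
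\end{lemma}
\begin{proof}
By descent, sheaves on the stack are equivariant sheaves on $X$, while graded modules are equivariant sheaves on $\Spec B$. Restriction to $X$ is exact with the stated kernel, and pushforward is a fully faithful right adjoint.
\end{proof}

\subsection{The underlying curve}
Until the end of Section~\ref{sec.stack} we assume the following.

\begin{hypothesis}\label{hyp}
The algebra $A$ is a finitely generated $\ZZ$-graded domain of GK dimension 2, and $A_i\neq0$ for all $i\in\ZZ$.
\end{hypothesis}

A domain of finite GK dimension is Ore, so $A$ has a graded quotient ring $K[t^{\pm1};\sigma]$ with $K$ a division ring. We choose $t\in A_1$. The next result is close to \cite[Theorem 0.1]{AS} and \cite[Theorems 1.1 and 1.2]{BR}. We give a proof in the generality we need.

\begin{proposition}\label{prop.curve}
The ring $A_0$ is a finitely generated commutative algebra of dimension one with fraction field $K$, and its normalization $T$ satisfies $\sigma(T)=T$. If $A$ is PI, then $\sigma$ has finite order. Otherwise $(T,\sigma)$ has one of the following types, where $q\in\kk^\times$ is not a root of unity:
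\begin{enumerate}[\upshape(I)]
\item $T=\kk[z]$, $\sigma(z)=z+1$, and $\operatorname{char}\kk=0$;
\item $T=\kk[z^{\pm1}]$ and $\sigma(z)=qz$;
\item $T=\kk[z]$ and $\sigma(z)=qz$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V\subseteq A_0$ be a finite-dimensional subspace containing $1$. Since $(V+\kk t)^{2n}\supseteq\bigoplus_{i=0}^nV^nt^i$, the domain $\kk[V]$ has GK dimension at most one. It is therefore finite over its center \cite{SW}, and so commutative by Tsen's theorem. Thus $A_0$ is commutative. An element of $K$ has the form $ab^{-1}$ with $a,b\in A_n$, and this equals $(as)(bs)^{-1}$ for $0\neq s\in A_{-n}$. So $K$ is the fraction field of $A_0$. Its transcendence degree is one, since $K=\kk$ would give $A\subseteq\kk[t^{\pm1}]$.

Choose $V$ so that the field $\kk(V)$ contains the coefficients of a finite generating set of $A$. Then the $\sigma^i(V)$ generate $K$. Put $V_n=V\sigma(V)\cdots\sigma^{n-1}(V)$. As $V_nt^n=(Vt)^n$, the dimension of $V_n$ grows polynomially. If $\sigma^n(V)\not\subseteq\kk(V_n)$, then $\dim V_{n+1}\geq2\dim V_n$, so this cannot happen for every $n$. Hence some $\kk(V_n)$ is mapped into itself by $\sigma$ and contains $\sigma^i(V)$ for all $i\geq0$. The same argument applies to $\sigma^{-1}$, using the spaces $\sigma^{1-n}(V_n)$. Thus $K$ is finitely generated, and is the function field of a smooth projective curve $\overline C$.

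Let $C\subsetneq\overline C$ be the set of points at which all elements of $A_0$ are regular. For $0\neq s\in A_{-1}$ we have $\sigma(A_0)ts=tA_0s\subseteq A_0$. So at $p\in C$ the valuation $v_p$ is bounded below on the ring $\sigma(A_0)$, and is therefore nonnegative on it. The same holds for $\sigma^{-1}(A_0)$, so $C$ is $\sigma$-stable. As $A$ is finitely generated, $\overline C\setminus C$ is a finite union of orbits.

Suppose that $g\in A_0$ has a pole on an infinite orbit. Then each $\sigma^i(g)$ has a pole at which all $\sigma^{i'}(g)$ with $i'<i$ are regular, so the powers $\sigma^i(g)^j$ with $j\geq1$ are linearly independent. The elements
\[t^ig^jt^{l-i}=\sigma^i(g)^jt^l\qquad(1\leq i,j\leq n<l\leq2n)\]
are then $n^3$ independent words of length at most $3n$ in $g$ and $t$, a contradiction. Hence $\overline C\setminus C$ is finite and $C$ is an affine curve. Its coordinate ring is the intersection of the valuation rings containing $A_0$, which is $T$. So $T$ is finite over $A_0$, and $A_0$ is finitely generated by the Artin--Tate lemma.

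If $\sigma$ has finite order, then $K[t^{\pm1};\sigma]$ is finite over its center and $A$ is PI. If not, then the quotient division ring of $A$ has center $K^\sigma=\kk$, so $A$ is not PI by Posner's theorem. In that case some power of $\sigma$ is an automorphism of infinite order fixing a point, which forces $\overline C=\mathbb P^1$. In a suitable coordinate $\sigma(z)=z+1$ or $\sigma(z)=qz$. The three types list the possibilities for the nonempty finite stable set $\overline C\setminus C$, up to $z\mapsto z^{-1}$.
\end{proof}

A \emph{lattice} is a $\kk$-subspace $L\subseteq K$ lying between two nonzero fractional ideals of $T$. For a closed point $p$ of $C=\Spec T$, let $v_p(L)$ be the least value of $v_p$ on $L$. An inclusion of lattices has finite codimension. The ring $A_0$ is a lattice, because the conductor of $T$ into $A_0$ is nonzero. Each space $\Lambda_{ij}$ of \eqref{eq.Lambda} is a lattice as well, since it is a $\sigma^i(A_0)$-module and $\Lambda_{ij}\Lambda_{ji}\subseteq T$.

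\section{Local structure of non-PI domains}\label{sec.structure}

In this section $A$ is not PI. In type III let $o$ be the fixed point $z=0$. Let $C^\circ$ be the set of closed points of $C$, with $o$ removed in type III. All orbits in $C^\circ$ are infinite.

\subsection{Points with infinite orbit}
Choose $h\neq0$ with $hT\subseteq\Lambda_{10}$. As $t\in A_1$, for all $i$ we have
\begin{equation}\label{eq.h}
1\in\Lambda_{i,i+1}\quad\text{and}\quad\sigma^i(h)T\subseteq\Lambda_{i+1,i}\subseteq\Lambda_{ii}\subseteq T.
\end{equation}
For $p\in C^\circ$ put $d_p(i,j)=v_p(\Lambda_{ij})$. Then $d_p(i,i)=0$, and $d_p$ satisfies the triangle inequality $d_p(i,j')\leq d_p(i,j)+d_p(j,j')$. The set $Z_p=\{i\mid v_p(\sigma^i(h))>0\}$ is finite. For $i\notin Z_p$, \eqref{eq.h} gives $d_p(i,i+1)=d_p(i+1,i)=0$, so replacing $i$ by $i+1$ in either argument does not change $d_p$. Thus $d_p$ extends to $\ZZ\cup\{\pm\infty\}$.

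\begin{definition}
The \emph{multiplicity} of $A$ at $p\in C^\circ$ is the nonnegative integer
\[e_p=d_p(-\infty,\infty)+d_p(\infty,-\infty).\]
\end{definition}

The multiplicity is constant on orbits, and it vanishes on orbits containing no zero of $h$. Set $\epsilon_p=\infty$ if $Z_p$ contains no nonnegative integer, and $\epsilon_p=-\infty$ otherwise. If $Z_p$ contains both a negative and a nonnegative integer, then $p$ lies between two zeros of $h$ on its orbit. There are only finitely many such $p$. Therefore
\begin{equation}\label{eq.eps}
d_p(0,\epsilon_p)=d_p(\epsilon_p,0)=0\quad\text{for all but finitely many }p\in C^\circ.
\end{equation}

\subsection{The fixed point}\label{sec.fixed}
In this subsection $A$ has type III, and $v=v_o$. The \emph{weight} of $gt^n$, for $0\ne g\in\kk((z))$, is $(n,v(g))$. Likewise, the weight of $0\neq g\in\Lambda_{ij}$ is $(j-i,v(g))$. Since $v$ is $\sigma$-invariant, weights add under multiplication. The weights of $A$ thus form a monoid $S\subseteq\ZZ^2$, which is also the set of weights of any row of $\Lambda$. Fix $c\geq1$ with $(0,l)\in S$ for all $l\geq c$.

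Take finitely many homogeneous generators of $A$. Among those of positive degree, choose one whose weight $(n,l)$ minimizes $l/|n|$, and do the same in negative degree. Suitable powers of these two generators are elements $\theta_\pm\in A$ of weights
\[\xi_\pm=(\pm N,l_\pm),\qquad N>0.\]
Put $\delta=l_++l_-=v(\theta_+\theta_-)\geq0$. Passing to higher powers, we assume that $\delta=0$ or $\delta\geq c$. Define
\[S^\pm=S+\ZZ\xi_\pm\quad\text{and}\quad\overline S=S^+\cap S^-.\]
If $\delta=0$, then $\xi_-=-\xi_+$ and all of these monoids equal $S$.

Since $\delta\ge0$, the real cone $\Pi$ spanned by $\xi_+$, $\xi_-$ and $(0,c)$ is the intersection of the two half-planes $Nl\geq\pm nl_\pm$. It contains the weights of the generators, and hence contains $S$. So $S^\pm$ lies in the corresponding half-plane, and $\overline S\subseteq\Pi$.

\begin{lemma}\label{lem.monoid}
The monoid algebra $\kk[S]$ is noetherian, and $\overline S\setminus S$ is finite. An ideal of $S$ which contains positive multiples of both $\xi_+$ and $\xi_-$ has finite complement.
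\end{lemma}
\begin{proof}
By Gordan's lemma, $\kk[\Pi\cap\ZZ^2]$ is finite over the subalgebra generated by the monomials $\xi_+$, $\xi_-$ and $(0,c)$. Hence so are $\kk[S]$ and $\kk[\overline S]$. Let $u_\pm$ denote the monomials $\xi_\pm$. If $\delta=0$, then $u_+u_-=1$. If $\delta>0$, then $\xi_\pm$ span $\Pi$, so $\kk[S]$ is finite over $\kk[u_+,u_-]$. In both cases, a finitely generated $\kk[S]$-module on which $u_+$ and $u_-$ act locally nilpotently is finite-dimensional. Apply this to $\kk[\overline S]/\kk[S]$ and to the quotient of $\kk[S]$ by the given ideal.
\end{proof}

Let $F^\pm_n\subseteq\kk((z))$ consist of the series $\sum g_lz^l$ with $g_l=0$ unless $(n,l)\in S^\pm$. It lies between $z^a\kk[[z]]$ and $z^{-a}\kk[[z]]$ for large $a$. The monoid $S$ records only leading terms. The next lemma shows that after a formal conjugation it controls all terms.

\begin{lemma}\label{lem.formal}
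There are units $w_+,w_-$ of $\kk[[z]]$, equal if $\delta=0$, such that
\[\Lambda_{ij}\subseteq\sigma^i(w_\pm)\sigma^j(w_\pm)^{-1}F^\pm_{j-i}\quad\text{for all }i,j\in\ZZ.\]
\end{lemma}
\begin{proof}
Fix a sign. After scaling, $\theta_\pm=fz^{l_\pm}t^{\pm N}$ with $f\in1+z\kk[[z]]$. As $q$ is not a root of unity, the equation $f\sigma^{\pm N}(w)=w$ can be solved for $w\in1+z\kk[[z]]$ one coefficient at a time. The subalgebra $A'=w^{-1}Aw$ of $\kk((z))[t^{\pm1};\sigma]$ has weight monoid $S$ and contains $\theta=z^{l_\pm}t^{\pm N}$.

Let $a=\sum_lg_lz^lt^n\in A'$. Conjugation by $\theta$ multiplies the $l$th term by $q^{\pm Nl-nl_\pm}$, and these scalars are distinct. Suppose that $g_l\neq0$. Choose a polynomial $\sum_{i=0}^s\phi_iY^i$ which vanishes at the scalars of the finitely many earlier nonzero terms, but not at that of the $l$th. Then $\sum_i\phi_i\theta^ia\theta^{s-i}\in A'$ has weight $(n,l)+s\xi_\pm$, so $(n,l)\in S^\pm$.

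Thus $w^{-1}\sigma^n(w)\Lambda_{0n}\subseteq F_n^\pm$, and applying $\sigma^i$ gives the inclusion with $w_\pm=w$. If $\delta=0$, then $F_n^+=F_n^-$, so $w_+$ serves for both signs.
\end{proof}

\subsection{Submodules of finite codimension}
We return to all three types. Put $F_{ij}=K$ in types I and II. In type III, let $F_{ij}$ be the intersection, over both signs, of the spaces on the right in Lemma~\ref{lem.formal}. The lattices
\[\overline\Lambda_{ij}=\{g\in K\cap F_{ij}\mid v_p(g)\geq d_p(i,j)\text{ for all }p\in C^\circ\}\]
form a tiled category containing $\Lambda$, and $\overline\Lambda_{i+1,j+1}=\sigma(\overline\Lambda_{ij})$. So they come from a graded ring $\overline A=\bigoplus_n\overline\Lambda_{0n}t^n$ containing $A$. In type III, the weights of $\overline A$ lie in $\overline S$. We write $\wt(U)$ for the set of weights of a submodule $U$ of a row.

\begin{lemma}\label{lem.codim}
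Fix $i\in\ZZ$, and let $0\neq U\subseteq V$ be $\Lambda$-submodules of $(\overline\Lambda_{ij})_j$. Suppose that
\begin{enumerate}
\item for each $p\in C^\circ$, we have $v_p(U_j)=v_p(V_j)$ for all but finitely many $j$, and
\item in type III, the set $\wt(V)\setminus\wt(U)$ is finite.
\end{enumerate}
Then $V/U$ is finite-dimensional.
\end{lemma}
\begin{proof}
Each $U_j$ is nonzero and contains $\sigma^j(h)TU_j$, so it is a lattice. It therefore suffices to show that $U_j=V_j$ for $|j|\gg0$. Choose $0\neq a\in T$ with $aT\subseteq U_i$, and consider the fractional ideal
\[W_j=aT\Lambda_{ij}+\sigma^j(h)TU_j\subseteq U_j.\]
If $p\in C^\circ$ is not a zero of $a$, then $v_p(W_j)\leq d_p(i,j)\leq v_p(V_j)$ for all $j$. At the finitely many zeros of $a$ in $C^\circ$, we have $v_p(W_j)\leq v_p(U_j)=v_p(V_j)$ for $|j|\gg0$. For such $j$, in types I and II we conclude that $V_j\subseteq W_j\subseteq U_j$.

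In type III, we conclude that $W_j$ contains every $g\in V_j$ with $v(g)\geq v(W_j)$. For $|j|\gg0$, the valuation $v$ takes the same values on $U_j$ as on $V_j$. We can then raise the valuation of any $g\in V_j$ by subtracting elements of $U_j$, until it lies in $W_j$.
\end{proof}

\begin{theorem}\label{thm.noeth}
If $A$ satisfies Hypothesis~\ref{hyp} and is not PI, then $A$ is noetherian and $\overline A/A$ is finite-dimensional.
\end{theorem}
\begin{proof}
The second claim follows from Lemmas~\ref{lem.monoid} and~\ref{lem.codim}, with $U=A$ and $V=\overline A$.

Let $V$ be a nonzero graded right ideal of $A$, viewed inside the row $P_0$. We build a finitely generated $U\subseteq V$ satisfying the hypotheses of Lemma~\ref{lem.codim}. Start with a generator $0\neq a\in V_0$. This secures condition (1) at all $p$ with $a(p)\neq0$. By \eqref{eq.h}, $v_p(U_j)$ and $v_p(V_j)$ do not change from $j$ to $j+1$ when $j\notin Z_p$. So for each zero $p\in C^\circ$ of $a$, two more generators, one of very positive and one of very negative degree, secure (1) at $p$. In type III, $\wt(V)$ is a finitely generated ideal of $S$ by Lemma~\ref{lem.monoid}, so finitely many further generators secure (2).

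Now $V/U$ is finite-dimensional, so $V$ is finitely generated. A $\ZZ$-graded ring whose graded right ideals are finitely generated is right noetherian \cite[Section 5.4]{NV}. The same argument applies to $A^{\mathrm{op}}$.
\end{proof}

\section{Noncommutative schemes as quotient stacks}\label{sec.stack}

We now prove the main theorem. The algebra $A$ is not PI until Section~\ref{sec.PI}.

\subsection{The commutative ring}
Let $\Sigma=\{p\in C^\circ\mid e_p>0\}$. Let $\Gamma$ be the group of divisors $\gamma=\sum\gamma_p[p]$ supported on $\Sigma$ in types I and II, and on $\Sigma\cup\{o\}$ in type III. Let $B_\gamma$ be the set of $g\in K$ such that
\begin{itemize}
\item $v_p(g)\geq-e_p\lfloor\gamma_p/2\rfloor$ for all $p\in C^\circ$, and
\item in type III, $g\in F^+_{\gamma_o}\cap F^-_{\gamma_o}$.
\end{itemize}
Then $B=\bigoplus_\gamma B_\gamma\tau^\gamma$ is a subalgebra of the domain $K\Gamma$. In types I and II we have $B_0=T$, and we set $u_+=u_-=1$. In type III, $B_{n[o]}$ is spanned by the $z^l$ with $(n,l)\in\overline S$, and we set $u_\pm=z^{l_\pm}\tau^{\pm N[o]}\in B$. In all cases $u_+u_-\in B_0$ has no zeros on $C^\circ$. Put
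\[X=\Spec B\setminus V(u_+,u_-)\quad\text{and}\quad\chi=[X/\Spec\kk\Gamma].\]

\subsection{A Morita context}
We extend the local conditions of Section~\ref{sec.structure} to the set of objects $\ZZ\sqcup\Gamma$. For $p\in C^\circ$ define
\[(\pi_p(x),s_p(x))=\begin{cases}
(i,\,0)&\text{if }x=i\in\ZZ,\\
(\epsilon_p,\,re_p)&\text{if }x=\gamma\text{ and }\gamma_p=2r,\\
(-\epsilon_p,\,re_p+d_p(\epsilon_p,-\epsilon_p))&\text{if }x=\gamma\text{ and }\gamma_p=2r+1,
\end{cases}\]
and
\[d_p(x,y)=d_p(\pi_p(x),\pi_p(y))+s_p(x)-s_p(y).\]
The triangle inequality still holds. By \eqref{eq.eps}, for fixed $x$ and $y$ we have $d_p(x,y)=0$ for almost all $p$. Checking the four pairs of parities gives
\[d_p(\gamma,\gamma')=-e_p\lfloor(\gamma'_p-\gamma_p)/2\rfloor.\]

Write $x\sim_py$ if $d_p(x,y)+d_p(y,x)=0$. In that case the triangle inequality shows that, for all $y'$,
\begin{equation}\label{eq.sim}
d_p(y',x)+d_p(x,y)=d_p(y',y),\qquad d_p(x,y)+d_p(y,y')=d_p(x,y').
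\end{equation}
For each $p\in C^\circ$ the construction has the following two properties.
\begin{enumerate}[(a)]
\item Given $\gamma\in\Gamma$, we have $\gamma\sim_pj$ either for all $j\gg0$ or for all $j\ll0$.
\item If $|j|\gg0$, then $\gamma\sim_pj$ for some $\gamma\in\Gamma$.
\end{enumerate}
For (b), note that $\gamma_p$ can have either parity if $e_p>0$, while $\infty\sim_p-\infty$ if $e_p=0$.

In types I and II let $F_{xy}=K$. In type III set $n(i)=i$ and $w_{\pm,i}=\sigma^i(w_\pm)$ for $i\in\ZZ$, set $n(\gamma)=\gamma_o$ and $w_{\pm,\gamma}=1$ for $\gamma\in\Gamma$, and let
\[F_{xy}=w_{+,x}w_{+,y}^{-1}F^+_{n(y)-n(x)}\ \cap\ w_{-,x}w_{-,y}^{-1}F^-_{n(y)-n(x)}.\]
The spaces
\[\overline\Omega_{xy}=\{g\in K\cap F_{xy}\mid v_p(g)\geq d_p(x,y)\text{ for all }p\in C^\circ\}\]
are closed under composition, with $\overline\Omega_{ij}=\overline\Lambda_{ij}$ and $\overline\Omega_{\gamma\gamma'}=B_{\gamma'-\gamma}$. In type III, the weight of $0\neq g\in\overline\Omega_{xy}$ is $(n(y)-n(x),v(g))$.

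It remains to replace $\overline A$ by $A$. The graded ideal $I=\{a\in A\mid\overline Aa\subseteq A\}$ contains $A_n$ for $|n|\gg0$, by Theorem~\ref{thm.noeth}. Put $I_{ij}=t^iI_{j-i}t^{-j}$ and
\[\Omega_{ij}=\Lambda_{ij},\qquad\Omega_{i\gamma}=\overline\Omega_{i\gamma},\qquad\Omega_{\gamma j}=\sum_{i\in\ZZ}\overline\Omega_{\gamma i}I_{ij},\qquad\Omega_{\gamma\gamma'}=B_{\gamma'-\gamma}.\]
These subspaces of the $\overline\Omega_{xy}$ are closed under composition, because $I$ is an ideal and $\overline AI\subseteq A$. The next lemma shows in particular that they are nonzero, so $\Omega$ is a tiled category.

\begin{lemma}\label{lem.enough}
\begin{enumerate}
\item For all $x,y$ and all $p\in C^\circ$, the least value of $v_p$ on $\Omega_{xy}$ is $d_p(x,y)$.
\item In type III, $\Omega_{i\gamma}$ contains an element of weight $\xi_\pm$ whenever $\gamma_o=i\pm N$.
\item In type III, for each $\gamma$ and each sign, some $\Omega_{\gamma j}$ contains an element whose weight is a positive multiple of $\xi_\pm$.
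\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $g_0\in K$ with $v_p(g_0)=d_p(x,y)$ for all $p\in C^\circ$. In types I and II we have $g_0\in\overline\Omega_{xy}$, and in type III we have $z^ag_0\in\overline\Omega_{xy}$ for large $a$. This proves the statement for $\overline\Omega$, and leaves only the case of $\Omega_{\gamma j}$. By (a), there is an $i\sim_p\gamma$ so far from $j$ that $I_{ij}=\Lambda_{ij}$. By \eqref{eq.sim}, the subspace $\overline\Omega_{\gamma i}\Lambda_{ij}$ attains $d_p(\gamma,j)$.

(2) We show more generally that $\overline\Omega_{xy}$ contains an element of weight $\xi_+$ whenever $n(y)-n(x)=N$. The other sign is symmetric. We claim that $g=w_{+,x}w_{+,y}^{-1}z^{l_+}$ lies in $F_{xy}$. It lies in the first of the two spaces defining $F_{xy}$, and these coincide if $\delta=0$. If $\delta\geq c$, then $(N,l)=(0,l+l_-)-\xi_-\in S^-$ for all $l\geq l_+$. So the second space contains $z^{l_+}\kk[[z]]$, and the claim follows. Now $g_0\kk[z^{\pm1}]$ is $z$-adically dense in $\kk((z))$ and $F_{xy}$ is open. A close enough approximation to $g$ in $g_0\kk[z^{\pm1}]$ is the required element.

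(3) Let $i=\gamma_o\pm N$. Multiply an element of $\overline\Omega_{\gamma i}$ of weight $\xi_\pm$ by the element of $I_{i,i\pm rN}$ given by $\theta_\pm^r$, for large $r$.
\end{proof}

\begin{theorem}\label{thm.main}
If $A$ satisfies Hypothesis~\ref{hyp} and is not PI, then $\QGr A\equiv\Qcoh(\chi)$.
\end{theorem}
\begin{proof}
An $\Omega$-module $M$ restricts to a graded $A$-module $M|_\ZZ$ and to a graded $B$-module $M|_\Gamma$. We show that $M|_\ZZ$ is torsion if and only if $u_+$ and $u_-$ act locally nilpotently on $M|_\Gamma$. By Lemmas~\ref{lem.restrict} and~\ref{lem.stack}, the two categories in the theorem are then the same quotient of $\Mod\Omega$.

Suppose first that $u_\pm$ act locally nilpotently. Let $m\in M_i$ and let $U\subseteq(\Lambda_{ij})_j$ be its annihilator. Given $p\in C^\circ$ and $|j|\gg0$, choose $\gamma\sim_pj$ by (b). Choose $g\in\Omega_{i\gamma}$ and $g'\in\Omega_{\gamma j}$ of least valuation at $p$. For large $r$ we have $g(u_+u_-)^rg'\in U_j$. By Lemma~\ref{lem.enough}(1) and \eqref{eq.sim}, this element has valuation $d_p(i,j)$ at $p$. So $U\neq0$, and condition (1) of Lemma~\ref{lem.codim} holds with $V=(\Lambda_{ij})_j$.

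In type III, fix a sign and take $g\in\Omega_{i\gamma}$ of weight $\xi_\pm$, for a suitable $\gamma$. Then $mgu_\pm^r=0$ for some $r$. Composing $gu_\pm^r$ with an element given by Lemma~\ref{lem.enough}(3), we find that $\wt(U)$ contains a positive multiple of $\xi_\pm$. So condition (2) holds by Lemma~\ref{lem.monoid}. In every type, $mA\cong V/U$ is finite-dimensional.

Suppose conversely that $M|_\ZZ$ is torsion. Let $m\in M_\gamma$ and let $\fa$ be its annihilator in $B_0$. Given $p\in C^\circ$, choose $i\sim_p\gamma$ and $g\in\Omega_{\gamma i}$ of least valuation at $p$. By (a), there is a $j\sim_p\gamma$ so far from $i$ that $mg\Lambda_{ij}=0$. Then $g\Lambda_{ij}\Omega_{j\gamma}\subseteq\fa$, and the least valuation of this space at $p$ is
\[d_p(\gamma,i)+d_p(i,j)+d_p(j,\gamma)=0.\]
So $\fa$ has no zeros on $C^\circ$. In types I and II this gives $m=0$, as required.

In type III, $B_0\supseteq z^c\kk[z]$, so $\fa$ contains the ideal $z^c\kk[z]\fa$ of $\kk[z]$. This ideal vanishes only at $o$, so it equals $z^{c'}\kk[z]$ for some $c'\geq1$. Fix a sign, and take $g\in\Omega_{\gamma j}$ as in Lemma~\ref{lem.enough}(3). Then $mg\theta_\pm^r=0$ for some $r$. Compose $g\theta_\pm^r$ with an element given by Lemma~\ref{lem.enough}(2) whose target lies in $\gamma+\ZZ[o]$. We obtain a homogeneous $b\in B$, of degree in $\ZZ[o]$ and of weight $s\xi_\pm$ with $s>0$, such that $mb=0$. After scaling, $b=u_\pm^s(1-zf)$ with $f\in\kk[z]$. The element $(u_\pm^s-b)^{c'}=u_\pm^{sc'}(zf)^{c'}$ also kills $m$. Hence $mu_\pm^{sc'}=0$.
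\end{proof}

\begin{remark}
In types I and II, $B$ is generated over $T$ by the elements $b_p=\tau^{[p]}$ and by the units $y_p=(z-p)^{-e_p}\tau^{2[p]}$ and their inverses, for $p\in\Sigma$. The relations are $b_p^2=(z-p)^{e_p}y_p$. Setting every $y_p=1$ gives the ring of \cite[Section 5]{FGW}.
\end{remark}

For $0\neq f\in T$, the GWA $T(\sigma,f)$ is the subalgebra of $T[t^{\pm1};\sigma]$ generated by $T$, $t$ and $t^{-1}f$. For this algebra and $i\leq j$, we have $\Lambda_{ij}=T$ and $\Lambda_{ji}=\sigma^i(f)\cdots\sigma^{j-1}(f)T$. So $e_p$ is the number of zeros of $f$ on the orbit of $p$, counted with multiplicity. This extends the translation principle of \cite[Section 3]{FGW} from GWAs to all algebras of types I and II.

\begin{corollary}
If $A$ has type I or II, then $\QGr A\equiv\Gr A'$ for a simple GWA $A'$.
\end{corollary}
\begin{proof}
Let $A'=T(\sigma,f)$ with $f=\prod(z-p)^{e_p}$, where $p$ runs over representatives of the orbits in $\Sigma$. No two distinct zeros of $f$ share an orbit, so $A'$ is simple (see \cite[Section 2.3]{FGW}) and has no nonzero torsion modules. Both algebras give the same ring $B$.
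\end{proof}

\begin{example}
Type III produces new categories. The quantum plane $A=\kk[z](\sigma,z)$ with $\sigma(z)=qz$ has $\Sigma=\emptyset$, and $S$ is generated by $(1,0)$ and $(-1,1)$. So $B=\kk[u_+,u_-]$, and $\chi$ is the affine line with a doubled origin. A coherent projective object on $\chi$ is a summand of a sum of line bundles, and so is a vector bundle $\mathcal E$. But the \v{C}ech complex shows that $\Ext^1(\mathcal E,\cO)=H^1(\chi,\mathcal E^\vee)\neq0$ if $\mathcal E\neq0$. Thus $\QGr A$ is not the category of all graded modules over any ring, and the passage to an open subset of $\Spec B$ cannot be avoided.
\end{example}

\subsection{PI algebras}\label{sec.PI}
For PI algebras generated in small degrees, the stack is a scheme.

\begin{theorem}\label{thm.PI}
Suppose that $A$ satisfies Hypothesis~\ref{hyp}, is PI, and is generated by $A_{-1}$, $A_0$ and $A_1$. Then $A$ is noetherian and $\QGr A\equiv\Qcoh(Y)$ for an integral, possibly non-separated, curve $Y$. Moreover, $Y=[X/\mathbb G_m]$ for an open subscheme $X$ of the spectrum of a commutative Veronese subring of $A$.
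\end{theorem}
\begin{proof}
Let $n$ be the order of $\sigma$, so that $B=\bigoplus_iA_{ni}$ is commutative. A word of degree $j>0$ in elements of degrees $-1,0,1$ splits into $j$ subwords of degree one. So $A_j=A_1^j$, and similarly $A_{-j}=A_{-1}^j$. Since the $\Lambda_{ij}$ are lattices, each $A_j$ is a finite $A_0$-module on both sides. Hence $B$ is generated over $A_0$ by finitely many nonzero elements $u_1,\dots,u_r$ of $A_n\cup A_{-n}$, and $A$ is a finite $B$-module on both sides. So $A$ is noetherian.

A homogeneous element $m$ of a graded $A$-module generates a finite-dimensional module if and only if $mA_j=0$ for $|j|\gg0$. Indeed, $m$ is then killed by a lattice $L=A_jA_{-j}$, and each $A_l/LA_l$ is finite-dimensional. The same holds over $B$. So a graded $B$-module is torsion exactly when every $u_i$ acts locally nilpotently.

If $M\in\Gr A$ is torsion, then so is the $B$-module $M'=\bigoplus_iM_{ni}$. Conversely, suppose that $M'$ is torsion, let $m\in M_i$, and choose $l>0$ with $n\mid i+l$. The finite $A_0$-module $mA_l\subseteq M'$ is killed by $A_{ns}$ for large $s$. As $A_j=A_1^j$, we get $mA_j=0$ for $j\gg0$, and symmetrically for $j\ll0$. So $M$ is torsion.

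Lemmas~\ref{lem.restrict} and~\ref{lem.stack} now give $\QGr A\equiv\QGr B\equiv\Qcoh\,[X/\mathbb G_m]$, where $X=\Spec B\setminus V(u_1,\dots,u_r)$. Each $u_i$ has degree $\pm1$ in $B$. So the quotient is the scheme obtained by gluing the affine curves $\Spec B[u_i^{-1}]_0$.
\end{proof}

\section{Module categories which do not come from stacks}\label{sec.obstruction}

In this section $\operatorname{char}\kk=0$. We show that a tensor product forces a local symmetry on a tiled category, and then exhibit algebras which lack it.

\subsection{An obstruction}
An admissible stack $\chi$ has a faithfully flat, quasi-compact cover by an affine scheme $\Spec O$. Exactness may be checked on this cover, and annihilators and Fitting ideals of finite type sheaves descend from it. Moreover, every quasicoherent sheaf on $\chi$ is the union of its subsheaves of finite type. For algebraic stacks this is the main theorem of \cite{rydh}. For $[X/G]$ with $X$ quasi-affine it holds because an equivariant sheaf is generated by its sections on $X$, which form a union of finite-dimensional representations of $G$. It follows that the sheaves of finite type are exactly the finitely generated objects of $\Qcoh(\chi)$.

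\begin{proposition}\label{prop.obstruction}
Let $\Lambda$ be a tiled category in $K$. Assume that $R=\bigcap_x\Lambda_{xx}$ is noetherian with fraction field $K$, and that each $\Lambda_{xy}$ is a finite $R$-module. Let $\pp$ be a maximal ideal of $R$ such that the localization $\Lambda_\pp$ has exactly two isomorphism classes of objects, represented by $0$ and $1$. Assume that $(\Lambda_{00})_\pp$ and $(\Lambda_{11})_\pp$ are local with residue field $R/\pp$.

If $\Mod\Lambda\equiv\Qcoh(\chi)$ for an admissible stack $\chi$, then $(\Lambda_{00})_\pp=(\Lambda_{11})_\pp$, and $(\Lambda_{01})_\pp\cong(\Lambda_{10})_\pp$ as $R_\pp$-modules.
\end{proposition}
\begin{proof}
Identify the two categories and write $\cO$ for the structure sheaf. The ring of endomorphisms of the identity functor of $\Mod\Lambda$ is $R$.

\emph{Step 1: the tensor product is $R$-bilinear.} Suppose that $0\neq r\in R$ kills $\cO$. Then $\cO$ is a quotient of $P/rP$ for a finite direct sum $P$ of rows, and $r$ acts injectively on $P$. Pull back to $\Spec O$ and localize at a minimal prime $\mathfrak q$. An injective endomorphism of a finitely generated module over a zero-dimensional commutative ring is surjective \cite{vasc}. So $(P/rP)_{\mathfrak q}=0$ and $O_{\mathfrak q}=0$, which is absurd.

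Thus $R\to\End(\cO)$ is injective and, as $\cO$ is finitely generated, $\cO\otimes_RK\neq0$. Multiplication by global functions gives a section $\End(\cO)\to R$ of this map. So the two maps are inverse isomorphisms, and $R$ acts on every sheaf through global functions.

The base change of $\chi$ along $R\to R_\pp$ is admissible. Its sheaves are the objects on which $R\setminus\pp$ acts invertibly, that is, the $\Lambda_\pp$-modules. We replace $\chi$, $R$ and $\Lambda$ by their localizations. There are now exactly two simple objects $L_0$ and $L_1$. They have projective covers $P_0$ and $P_1$, and both have endomorphism ring $R/\pp$.

\emph{Step 2: one ideal kills both simple objects.} Choose a maximal subobject $\cI\subset\cO$, and label the objects so that $\cO/\cI\cong L_0$. Suppose that $\cI L_1\neq0$. Then $\cI L_1=L_1$, so by Nakayama's lemma $\cI$ is comaximal with the annihilator of $L_1$. By the Chinese remainder theorem, each object of finite length is then the direct sum of one with all composition factors $L_0$ and one with all composition factors $L_1$. But $P_0/\pp P_0$ has finite length and a simple top, and it has both composition factors because it is nonzero at both objects. Hence $\cI L_1=0$.

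\emph{Step 3: $L_1\otimes L_1\cong L_0$.} Let $\cG$ be the closed substack defined by $\cI$. Every Fitting ideal on $\cG$ is zero or the unit ideal, so every finite type sheaf $W$ on $\cG$ is locally free of constant rank. The sheaf $V=P_0/\cI P_0$ is nonzero and projective in $\Qcoh(\cG)$, so $V\otimes V^\vee\otimes W$ is projective. As the rank of $V$ is invertible in $\kk$, the trace splits $W$ off this sheaf. Thus every finite type sheaf on $\cG$ is projective, and therefore every such sheaf is semisimple. Together with Step 2, this shows that $M/\cI M$ is the top of $M$ for every finitely generated $\Lambda$-module $M$.

Since $\Hom(L_0,L_1\otimes L_1^\vee)=\End(L_1)=R/\pp$, we have $L_1\otimes L_1^\vee\cong L_0\oplus L_1^{\oplus a}$ for some $a\geq0$. The rank $d$ of $L_1$ satisfies $d^2=1+ad$, so $d=1$ and $a=0$. The line bundle $L_1^\vee$ is simple and nontrivial, so it is $L_1$.

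\emph{Step 4: conclusion.} The finitely generated objects $\cO$ and $P_1\otimes P_1$ both have top $L_0$, so both are quotients of $P_0$. Every proper quotient of $P_0$ is killed by a nonzero element of $R$. Hence $\cO\cong P_0$ by Step 1. Next, $P_1\otimes_RK\cong P_0\otimes_RK$, so $(P_1\otimes P_1)\otimes_RK\cong\cO\otimes_RK\neq0$. Hence $P_1\otimes P_1\cong P_0$ as well.

So $P_1\otimes-$ is an $R$-linear autoequivalence exchanging $P_0$ and $P_1$. It gives a module isomorphism $\Lambda_{01}\cong\Lambda_{10}$ and an $R$-algebra isomorphism $\Lambda_{00}\cong\Lambda_{11}$. The latter is an equality, since both rings lie in the fraction field of $R$.
\end{proof}

\subsection{A PI counterexample}

\begin{theorem}\label{thm.counter}
Let $\sigma(z)=-z$, let $D=\kk[z][t^{\pm1};\sigma]$, and let
\[A=\kk[t^{\pm2}]+(z-1)^2D.\]
Then $A$ is noetherian, satisfies Hypothesis~\ref{hyp}, and is generated in degrees $-2,\dots,2$. There is no admissible stack $\chi$ with $\QGr A\equiv\Qcoh(\chi)$.
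\end{theorem}
\begin{proof}
As $t^2$ is central in $D$, the space $A$ is a graded subalgebra. It contains the central subalgebra $\kk[(z^2-1)^2,t^{\pm2}]$, over which $D$ is a finite module. So $A$ is a finitely generated noetherian domain of GK dimension 2, and it is nonzero in every degree. It is generated by $A_0$, $A_1$ and $t^{\pm2}$. Since $t^2$ is a unit, there are no nonzero torsion modules, and $\QGr A=\Mod\Lambda$.

The objects $i$ and $i+2$ of $\Lambda$ are isomorphic, and
\[\Lambda_{00}=\kk+(z-1)^2\kk[z],\qquad\Lambda_{11}=\kk+(z+1)^2\kk[z].\]
So $R=\{g\in\kk[z]\mid g'(1)=g'(-1)=0\}$. This ring is noetherian with fraction field $\kk(z)$, and every $\Lambda_{ij}$ lies in the finite $R$-module $\kk[z]$.

Let $\pp=\{g\in R\mid g(1)=0\}$. The polynomial $y=(z+1)^2(z-2)$ lies in $R\setminus\pp$, while $(z^2-1)^2\in\pp$. So $z=1$ is the only point of the affine line over $\pp$. Since $y\Lambda_{00}\subseteq R$ and $y\kk[z]\subseteq\Lambda_{11}$, we obtain
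\[(\Lambda_{00})_\pp=R_\pp\quad\text{and}\quad(\Lambda_{11})_\pp=\kk[z]_{(z-1)}.\]
Both rings are local with residue field $\kk$, but only the second contains $z$. In particular the objects $0$ and $1$ are not isomorphic in $\Lambda_\pp$, and Proposition~\ref{prop.obstruction} gives the result.
\end{proof}

\subsection{Simple rings of higher dimension}
Let $R$ be a normal noetherian domain with fraction field $K$ and an automorphism $\sigma$. Let $H$ and $J$ be nonzero ideals such that the ideals $\sigma^l(HJ)$, for $l\in\ZZ$, are pairwise comaximal. With $Z=V(HJ)$, Bell and Rogalski's ring $B(Z,H,J)$ is the graded subalgebra $A\subseteq R[t^{\pm1};\sigma]$ with $A_0=R$ and
\[A_n=J\sigma(J)\cdots\sigma^{n-1}(J)t^n,\qquad A_{-n}=\sigma^{-1}(H)\cdots\sigma^{-n}(H)t^{-n}\qquad(n>0).\]
Consider any finitely generated simple $\ZZ$-graded Ore domain whose graded quotient ring is a skew Laurent ring over a field and whose degree zero part is excellent. By \cite[Theorem 1.3]{BR}, its graded module category is that of some $B(Z,H,J)$ with $R$ regular. So the next theorem applies to all such domains.

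\begin{theorem}\label{thm.BR}
For $A=B(Z,H,J)$, the following are equivalent.
\begin{enumerate}
\item $\Gr A\equiv\Qcoh(\chi)$ for an admissible stack $\chi$.
\item $H_\pp\cong J_\pp$ for every maximal ideal $\pp$ of $R$.
\item $\Gr A\equiv\Gr(B,\Gamma)$ for a commutative ring $B$ graded by an abelian group $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $i\leq j$ we have $\Lambda_{ij}=\prod_{i\leq l<j}\sigma^l(J)$ and $\Lambda_{ji}=\prod_{i\leq l<j}\sigma^l(H)$. Lemma~\ref{lem.stack} shows that (3) implies (1).

Assume (1). If $HJ\not\subseteq\pp$, then $H_\pp=J_\pp=R_\pp$. If $HJ\subseteq\pp$, then in $\Lambda_\pp$ the objects $i\leq0$ form one isomorphism class and the objects $i\geq1$ form another. As $\Lambda_{01}=J$ and $\Lambda_{10}=H$, Proposition~\ref{prop.obstruction} gives (2).

Assume (2), and let $\fa=\{g\in K\mid gJ\subseteq H\}$. If $H_\pp=gJ_\pp$, then $\fa_\pp=gR_\pp$ by normality. So $\fa$ is invertible and $H=\fa J$. For $r\in\ZZ$ put $E_{2r}=\fa^{-r}$ and $E_{2r+1}=\fa^{-r}J$. Then $E_1=J$ and $E_{-1}=H$. Since $\fa J^2=HJ\subseteq R$, we have $E_aE_b\subseteq E_{a+b}$. Moreover, $E_aE_{-a}$ equals $R$ for even $a$ and $HJ$ for odd $a$.

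Let $\Gamma$ be free abelian on symbols $[l]$ for $l\in\ZZ$, and define $B\subseteq K\Gamma$ by $B_\gamma=\prod_l\sigma^l(E_{\gamma_l})$. Define $\gamma(i)\in\Gamma$ by $\gamma(0)=0$ and $\gamma(i+1)=\gamma(i)+[i]$. Then $B_{\gamma(j)-\gamma(i)}=\Lambda_{ij}$, so $\Lambda$ is a full subcategory of the tiled category of $B$. By Lemma~\ref{lem.restrict}, it remains to show that a graded $B$-module $M$ which vanishes in all degrees $\gamma(i)$ is zero.

Fix $\gamma\in\Gamma$ and a maximal ideal $\pp$ of $R$. Choose $l$ so that $\sigma^{l'}(HJ)\not\subseteq\pp$ for all $l'\neq l$. Choose $i\in\{l,l+1\}$ with $\gamma(i)_l\equiv\gamma_l\pmod2$. Then the ideal $B_{\gamma(i)-\gamma}B_{\gamma-\gamma(i)}$ kills $M_\gamma$ and is not contained in $\pp$. As $\pp$ was arbitrary, $M_\gamma=0$.
\end{proof}

\begin{example}
Let $R=\kk[z_1^{\pm1},z_2^{\pm1}]$ with $\sigma(z_1)=2z_1$ and $\sigma(z_2)=3z_2$. Take $H=(z_1-1,z_2-1)$ and $J=R$. As $R$ has no proper nonzero $\sigma$-stable ideals, $A=B(Z,H,J)$ is simple \cite[Proposition 2.18]{BR}. It is a finitely generated domain, and it has GK dimension 3 because it lies between $R[t;\sigma]$ and $R[t^{\pm1};\sigma]$. The ideal $H$ is not locally principal. Hence $\Gr A$ is not the category of quasicoherent sheaves on any admissible stack.
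\end{example}

\begin{thebibliography}{FGW19}

\bibitem[AS95]{AS}
M.~Artin and J.~T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[AZ94]{AZ}
M.~Artin and J.~J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[BR16]{BR}
J.~Bell and D.~Rogalski, \emph{$\mathbb Z$-graded simple rings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4461--4496.

\bibitem[CI04]{CI}
D.~Chan and C.~Ingalls, \emph{Non-commutative coordinate rings and stacks}, Proc. London Math. Soc. (3) \textbf{88} (2004), 63--88.

\bibitem[FGW19]{FGW}
L.~Ferraro, J.~Gaddis, and R.~Won, \emph{Simple $\mathbb Z$-graded domains of Gelfand--Kirillov dimension two}, arXiv:1905.04327 (2019).

\bibitem[Gab62]{gabriel}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

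\bibitem[NVO04]{NV}
C.~N\u{a}st\u{a}sescu and F.~Van Oystaeyen, \emph{Methods of graded rings}, Lecture Notes in Mathematics, vol. 1836, Springer, Berlin, 2004.

\bibitem[Ryd16]{rydh}
D.~Rydh, \emph{Approximation of sheaves on algebraic stacks}, Int. Math. Res. Not. IMRN (2016), no.~3, 717--737.

\bibitem[Sie11]{sierra}
S.~J. Sierra, \emph{$G$-algebras, twistings, and equivalences of graded categories}, Algebr. Represent. Theory \textbf{14} (2011), 377--390.

\bibitem[Smi11]{smith}
S.~P. Smith, \emph{A quotient stack related to the Weyl algebra}, J. Algebra \textbf{345} (2011), 1--48.

\bibitem[SW84]{SW}
L.~W. Small and R.~B. Warfield, Jr., \emph{Prime affine algebras of Gelfand--Kirillov dimension one}, J. Algebra \textbf{91} (1984), 386--389.

\bibitem[Vas70]{vasc}
W.~V. Vasconcelos, \emph{Injective endomorphisms of finitely generated modules}, Proc. Amer. Math. Soc. \textbf{25} (1970), 900--901.

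\bibitem[Won18]{won}
R.~Won, \emph{The noncommutative schemes of generalized Weyl algebras}, J. Algebra \textbf{506} (2018), 322--349.

\end{thebibliography}

\end{document}
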